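\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\bb}{\mathbb{B}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\VL}{V\mathord{=}L}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\cant}{2^{\omega}}
\newcommand{\fcant}{2^{<\omega}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\tle}{\trianglelefteq}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\set}[2]{\{#1\mid #2\}}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
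\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Marstrand's Theorem without an Inaccessible]{Marstrand's Projection Theorem for all Definable Sets, without an Inaccessible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under $\VL$, Marstrand's projection theorem already fails for a co-analytic set \cite{richter}. We construct a ccc extension of $L$ in which it holds for every set definable from reals and ordinals. The same is true of Mattila's generalisation, and of the exceptional set estimates of Kaufman, Falconer, and Ren and Wang. Hence, if $\ZF$ is consistent, then so is $\ZF+\DC$ together with the projection theorem for \emph{all} sets. This contrasts with Lebesgue measurability, which by Shelah's theorem requires an inaccessible cardinal already for $\Sigma^1_3$ sets. The proof rests on a rectangle theorem for our model: a $G_\delta$ set containing a product of two definable sets also contains a product of two compact sets, with arbitrarily small loss of dimension in each factor. We also show that, in this model, the dimension of every $\Sigma^1_3$ set is approximated by its compact subsets, while some $\Pi^1_3$ plane set of dimension at least $1$ has no uncountable compact subset.
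\end{abstract}

\maketitle

\section{Introduction}

Every subset of Euclidean space has a Hausdorff dimension, whether it is measurable or not. The theorems about dimension are less generous. Most of them are proven by placing a measure on the set in question, and for this one wants compact subsets whose dimension comes arbitrarily close to that of the whole set. Call a set with this property \emph{capacitable}. By work of A.\ S.\ Besicovitch \cite{besicovitch} and R.\ O.\ Davies \cite{davies52}, analytic sets are capacitable. This is why analyticity is the standard hypothesis in fractal geometry.

Marstrand's projection theorem \cite{marstrand} is the best known instance (see \cite{seventy} for a survey), and it is natural to ask how far its hypothesis can be relaxed. Davies \cite{davies79} used the Continuum Hypothesis to build a plane set of dimension $1$ all of whose projections have dimension $0$. L.\ Richter \cite{richter}, and independently T.\ Slaman and D.\ Stull, showed that under $\VL$ such a set can be co-analytic. Under the same assumption Slaman \cite{slaman} had found a co-analytic set that is not capacitable. The question of which axioms are needed for a counterexample is raised in \cite{gt} and \cite[Problem 7.1]{problems}.

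Positive results beyond the analytic sets are of two kinds. The first kind puts a different hypothesis on the set, such as equality of Hausdorff and packing dimension \cite{lutzStull} or the existence of optimal oracles \cite{stull,fiedlerJing}. The second kind changes the axioms. Crone, Fishman and Jackson \cite{cfj} proved that all sets are capacitable under the Axiom of Determinacy, and Peng, Wu and Yu \cite{pwy} did so under strong Turing determinacy. These axioms have large cardinal strength. From the consistency of $\ZFC$ alone, the best result we know of is the capacitability of $\Sigma^1_2$ sets, recorded by L.\ Yu in \cite{blog}.

For the classical regularity properties, the role of large cardinals is well understood. R.\ Solovay \cite{solovay} used an inaccessible cardinal to make all definable sets measurable and to give them the Baire property. S.\ Shelah \cite{shelah} proved that the inaccessible can be dropped for the Baire property, but that measurability of all $\Sigma^1_3$ sets makes $\omega_1$ inaccessible in $L$. The projection theorem concerns measure in its statement as well as in its usual proofs, so one might expect it to behave like measurability.

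We show that it does not. The projection theorem can hold for all definable sets without any large cardinal, and even while capacitability fails for projective sets.

\subsection{Marstrand's Projection Theorem}
Let $1\leq m<n$. We write $G(n,m)$ for the manifold of $m$-dimensional subspaces of $\rr^n$, which has dimension $g=m(n-m)$, and $\proj_\theta$ for the orthogonal projection onto $\theta\in G(n,m)$. Throughout, $\hh^s$ denotes $s$-dimensional Hausdorff \emph{outer} measure, and projective pointclasses are boldface.

\begin{thm}[Marstrand \cite{marstrand}, Mattila \cite{mattila}]\label{thm:mpt}
Let $E\subset\rr^n$ be analytic. For almost all $\theta\in G(n,m)$ we have $\dim_H(\proj_\theta(E))=\min\{\dim_H(E),m\}$. If $\dim_H(E)>m$, then $\hh^m(\proj_\theta(E))>0$ for almost all $\theta$.
\end{thm}

The set of exceptional $\theta$ is known to be much smaller than null. Items (1) and (2) below are due to Kaufman \cite{kaufman}, Mattila \cite{mattila} and Falconer \cite{falconer}; see \cite[Chapter 5]{mattilaBook}. Item (3) is due to Ren and Wang \cite{renWang}.

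\begin{thm}\label{thm:exc}
Let $E\subset\rr^n$ be compact, and let $0<t\leq\min\{\dim_H(E),m\}$.
\begin{enumerate}
\item $\dim_H\set{\theta}{\dim_H(\proj_\theta(E))<t}\leq g-(m-t)$.
\item If $\dim_H(E)>m$, then $\dim_H\set{\theta}{\hh^m(\proj_\theta(E))=0}\leq g-(\dim_H(E)-m)$.
\item If $n=2$, then $\dim_H\set{\theta}{\dim_H(\proj_\theta(E))<t}\leq\max\{2t-\dim_H(E),0\}$.
\end{enumerate}
\end{thm}

\subsection{Our Theorems}
Fix an infinite cardinal $\lambda$ such that, in the ground model, $\lambda^{\aleph_1}=\lambda$ and $2^\lambda=\lambda^+$. In $L$ we may take $\lambda=\aleph_2$, or any larger regular cardinal. We call a set \emph{definable} if it has the form $\set{x}{\varphi(x,a)}$, where $\varphi$ is a formula of set theory and $a$ is a $\lambda$-sequence of ordinals. All projective sets, and all sets of reals in $L(\rr)$, are definable. In Section~\ref{sec:model} we construct a ccc extension $V[G]$, and our three theorems concern this one model.

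\begin{thm}\label{thm:main}
In $V[G]$, the conclusions of Theorems~\ref{thm:mpt} and~\ref{thm:exc} hold for every definable set $E\subset\rr^n$.
\end{thm}

\begin{cor}\label{cor:con}
If $\ZF$ is consistent, then so are the following theories:
\begin{enumerate}
\item $\ZFC$, together with $\omega_1=\omega_1^L$ and the conclusions of Theorems~\ref{thm:mpt} and~\ref{thm:exc} for all projective sets;
\item $\ZF+\DC_{\aleph_2}$, together with the existence of a non-measurable set and the conclusions of Theorems~\ref{thm:mpt} and~\ref{thm:exc} for all sets.
\end{enumerate}
\end{cor}

The geometry of projections plays no part in the forcing argument. We deduce Theorem~\ref{thm:main} from the following general principle.

\begin{thm}[The rectangle theorem]\label{thm:rect}
In $V[G]$, let $E\subset\rr^n$ and $F\subset\rr^p$ be definable, and let $N$ be a $G_\delta$ set containing $E\times F$. If $0<s<\dim_H(E)$ and $0<t<\dim_H(F)$, then there are compact sets $K\subset\rr^n$ and $K'\subset\rr^p$ with
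\[
K\times K'\subset N,\qquad \dim_H(K)\geq s,\qquad \dim_H(K')\geq t.
\]
\end{thm}

This transfers exceptional set estimates from compact sets to definable sets for any continuous family of maps, linear or not (Proposition~\ref{prp:transfer}). The theorem does not assert that $K\subset E$. Our last result shows exactly how far up the projective hierarchy large compact subsets exist.

\begin{thm}\label{thm:cap}
In $V[G]$, every $\Sigma^1_3$ subset of $\rr^n$ is capacitable. If the ground model is $L$, then $V[G]$ has a $\Pi^1_3$ set $E\subset\rr^2$ with $\dim_H(E)\geq1$ all of whose compact subsets are countable.
\end{thm}

We do not know whether capacitability of all projective sets requires an inaccessible.

The plan of building a homogeneous ccc algebra by amalgamation is Shelah's \cite{shelah}. We amalgamate only over subalgebras whose quotient has a local linkedness property, which we call tameness. The main new step is Proposition~\ref{prp:dichotomy}. It produces two \emph{correlated} generic points while keeping the quotient over each of them tame.

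\section{Preliminaries}

\subsection{Hausdorff measure on Cantor space}\label{sec:cantor}
For $O\subset\fcant$, let $[O]$ be the set of $x\in\cant$ that have an initial segment in $O$. Let $O^{\leq k}$ and $O^{>k}$ consist of the strings in $O$ of length at most $k$ and greater than $k$, respectively. For $s,w>0$ put
\[
\wt_s(O)=\sum_{\sigma\in O}2^{-s|\sigma|},\qquad \cC(s,w)=\set{O\subset\fcant}{\wt_s(O)\leq w}.
\]
A set $E\subset\cant$ satisfies $\hh^s(E)>0$ if and only if there is $\epsilon>0$ such that $E\not\subset[O]$ for all $O\in\cC(s,\epsilon)$. We give the power set of $\fcant$ the product topology, in which $\cC(s,w)$ is compact. If $s<s'$ and $O\in\cC(s,w)$, then
\begin{equation}\label{eq:tail}
\wt_{s'}(O^{>k})\leq w\,2^{-(s'-s)k}.
\end{equation}

Let $\iota_n\colon\cant\to[0,1]^n$ be the continuous surjection that reads a sequence as $n$ interleaved binary expansions. It maps cylinders of length $nk$ onto dyadic cubes of side $2^{-k}$, and a set of diameter less than $2^{-k}$ meets at most $2^n$ such cubes. Hence $\dim_H(\iota_n(E))=n\dim_H(E)$ for every $E\subset\cant$.

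\subsection{Randomness over a model}
As in arguments with the point-to-set principle \cite{lutzLutz}, we detect dimension through individual points. We use the following variant of a Solovay test.

\begin{dfn}
Let $V'$ be a transitive model of $\ZFC$. A sequence $x\in\cant$ is \emph{$s$-random over $V'$} if every $O\in V'$ with $\wt_s(O)<\infty$ contains only finitely many initial segments of $x$.
\end{dfn}

\begin{lem}\label{lem:random}
Let $x$ be $s'$-random over $V'$, and let $0<s<s'$.
\begin{enumerate}
\item If $(O_j)_{j<\omega}\in V'$ and $\sum_j\wt_{s'}(O_j)<\infty$, then $x\in[O_j]$ for only finitely many $j$.
\item Suppose $\mathcal{S}\in V'$ is a subset of $\cC(s,w)$, and $x\in[O']$ for all $O'\in\mathcal{S}$. Then $x\in[O]$ for every $O\in V'$ in the closure of $\mathcal{S}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The set $\bigcup_jO_j$ contains only finitely many initial segments of $x$, and each string belongs to only finitely many $O_j$.

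(2) In $V'$, choose $O_j\in\mathcal{S}$ with $O_j^{\leq j}=O^{\leq j}$. By \eqref{eq:tail} and (1), there is $j$ with $x\notin[O_j^{>j}]$. Then $x\in[O_j^{\leq j}]\subset[O]$.
\end{proof}

Part (2) depends on the gap between $s$ and $s'$. It is here that dimension behaves differently from measure.

\subsection{Boolean algebras}
Our reference for forcing is \cite{jech}. An \emph{algebra} is a complete Boolean algebra with $0\neq1$, and all subalgebras and embeddings are complete. We write $B^+$ for the poset of non-zero elements of $B$, and $B\res b$ for the algebra of elements below $b\in B^+$. If $A$ is a subalgebra of $B$, then $\pi_A(b)$ is the least element of $A$ above $b$. It is the Boolean value of the statement that $b$ is non-zero in the quotient $B/\dot G$. We use the same letter for $b$ and for its image in a quotient.

An increasing chain $(B_\alpha)$ of algebras, each a subalgebra of the later ones, is \emph{continuous} if $\bigcup_{\alpha<\gamma}B_\alpha$ is dense in $B_\gamma$ for every limit $\gamma$. Such chains correspond to finite support iterations. In generic extensions, Borel sets are reinterpreted by their codes.

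\section{Arguing with tame forcings}

A subset $U$ of a poset $P$ is \emph{$n$-linked} if any at most $n$ members of $U$ have a common lower bound in $P$. It is \emph{$n$-linked to $p$} if this lower bound can always be found below $p$. The poset is \emph{$\sigma$-$n$-linked} if it is a countable union of $n$-linked sets.

\begin{dfn}
A poset $P$ is \emph{tame} if for every $X\subset P$ of size at most $\aleph_1$ there is a countable family $\cU$ of subsets of $X$ with the following property: whenever $u\in X$, $p\leq u$ and $n<\omega$, some $U\in\cU$ contains $u$ and is $n$-linked to $p$. An algebra $B$ is tame if $B^+$ is.
\end{dfn}

Note that $X$ is small, while $p$ ranges over all of $P$.

\begin{lem}\label{lem:tame}\leavevmode
\begin{enumerate}
\item A poset that is $\sigma$-$n$-linked for every $n$ is tame.
\item In a tame poset, every set of size $\aleph_1$ is a countable union of $2$-linked sets. In particular, tame posets are ccc.
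\item A poset is tame if and only if its Boolean completion is.
\item A tame poset remains tame in every ccc extension.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For each $n$, cover $P$ by countably many $(n+1)$-linked sets $Y$, and put the sets $\set{u\in X}{u\geq y\text{ for some }y\in Y}$ into $\cU$. Given $p$, use a set $Y$ that contains $p$.

(2) Take $p=u$ and $n=2$ in the definition.

(3) Let $e\colon P\to B^+$ be a dense embedding. A finite subset of $P$ has a lower bound exactly when its image has non-zero meet, so tameness passes from $B$ to $P$. Conversely, let $P$ be tame and let $X\subset B^+$ have size at most $\aleph_1$. Write each $u\in X$ as $\bigvee e[A_u]$ with $A_u\subset P$ countable, and take a family $\cU$ for $\bigcup_uA_u$. Then the sets $\set{u\in X}{A_u\cap U\neq\emptyset}$, for $U\in\cU$, work for $X$. Indeed, if $0<b\leq u$, then there is $p$ below a member of $A_u$ with $e(p)\leq b$.

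(4) A new subset of $P$ of size $\aleph_1$ is contained in an old one.
\end{proof}

We write $A\tle B$ if $A$ is a subalgebra of $B$ and $A$ forces that $B/\dot G$ is tame. The next proof separates supports by a countable family of sets, a device that goes back to Engelking and Kar{\l}owicz \cite{ek}.

\begin{lem}\label{lem:iteration}
If $(B_\alpha)_{\alpha\leq\delta}$ is a continuous chain with $B_\alpha\tle B_{\alpha+1}$ for all $\alpha<\delta$, then $B_0\tle B_\delta$. In particular, $\tle$ is transitive.
\end{lem}
\begin{proof}
After forcing with $B_0$ we may assume that $B_0=\{0,1\}$. Then all $B_\alpha$ are ccc. The set $D_\alpha=\{1\}\cup\bigcup_{\beta<\alpha}B_{\beta+1}^+$ is dense in $B_\alpha$. For $u\in D_\delta\setminus\{1\}$, let $\rho(u)$ be the least $\beta$ with $u\in B_{\beta+1}$, and put $\rho(1)=-1$. We show that $D_\delta$ is tame. Fix $X_0\subset D_\delta$ of size at most $\aleph_1$. It suffices to find a suitable countable family for each $n\geq1$ separately, so fix $n$ too.

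We first define the family. Suppose $X_i\subset D_\delta$ is given and has size at most $\aleph_1$. For each $\alpha<\delta$, choose $B_\alpha$-names $\dot U_{i,\alpha,k}$ ($k<\omega$) for subsets of $\set{u\in X_i}{\rho(u)=\alpha}$ such that the following is forced about $B_{\alpha+1}/\dot G$. Each $\dot U_{i,\alpha,k}$ is $n$-linked, and whenever $u\in X_i$, $\rho(u)=\alpha$ and $0<b\leq u$, some $\dot U_{i,\alpha,k}$ contains $u$ and is $n$-linked to $b$. For $u\in X_i$ with $\rho(u)=\alpha$, write $\bv{u\in\dot U_{i,\alpha,k}}$ as the join of elements $u(i,k,l)\in D_\alpha$, where $l$ ranges over a subset of $\omega$. Let $X_{i+1}$ be the set of all these elements.

A finite sequence $\tau=(k_i,l_i)_{i<m}$ is a \emph{path for} $u\in X_0$ if the elements $u_0=u$ and $u_{i+1}=u_i(i,k_i,l_i)$ are all defined and $u_m=1$. The set $S$ of ordinals $\rho(u)$ with $u\in\bigcup_iX_i\setminus\{1\}$ injects into $\cant$. So there is a countable family $\mathcal{I}$ of subsets of $S$ such that any finitely many points of $S$ are separated by pairwise disjoint members of $\mathcal{I}$. Our family consists of the sets
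\[
U(\tau,I_0,\ldots,I_{m-1})=\set{v\in X_0}{\tau\text{ is a path for }v\text{, and }\rho(v_i)\in I_i\text{ for all }i<m},
\]
where $I_0,\ldots,I_{m-1}\in\mathcal{I}$.

Now let $u\in X_0$ and $b\in D_\delta$ with $b\leq u$. We build a path for $u$ together with elements $b_0=b,b_1,\ldots$ of $D_\delta$. Suppose we have reached $b_j\leq u_i$ with $b_j\neq1$. Put $\beta_j=\max\{\rho(b_j),\rho(u_i)\}$, and choose $b_{j+1}\in D_{\beta_j}$ below $\pi_{B_{\beta_j}}(b_j)$ as follows.
\begin{itemize}
\item If $\rho(u_i)<\beta_j$, then any choice satisfies $b_{j+1}\leq u_i$, and we keep $u_i$.
\item If $\rho(u_i)=\beta_j$, choose $b_{j+1}$, $k_i$ and $l_i$ so that $b_{j+1}\leq u_i(i,k_i,l_i)=u_{i+1}$, and so that $b_{j+1}$ forces $\dot U_{i,\beta_j,k_i}$ to be $n$-linked to $b_j$.
\end{itemize}
The $\beta_j$ decrease strictly. Hence we arrive at some $b_J=1$, and at that point we have a path $\tau$ for $u$, of length $m$ say. Choose pairwise disjoint $I_i\in\mathcal{I}$ such that $I_i\cap\{\beta_0,\ldots,\beta_{J-1}\}=\{\rho(u_i)\}$ for $i<m$. Then $U=U(\tau,I_0,\ldots,I_{m-1})$ contains $u$.

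It remains to check that $U$ is $n$-linked to $b$. Let $v^1,\ldots,v^n\in U$. For $\alpha\leq\delta$, let $c_\alpha\in B_\alpha$ be the meet of all $b_j$ with $\beta_j<\alpha$ and all $v^h_i$ with $\rho(v^h_i)<\alpha$. We show by induction that $c_\alpha\neq0$. We have $c_0=1$, and limit steps are trivial because there are only finitely many factors. The new factors of $c_{\alpha+1}$ are at most one $b_j$, with $\beta_j=\alpha$, and some of the $v^h_i$, where $i$ is the unique index with $\alpha\in I_i$ (if there is one).

For each new $v_i^h$ we have $c_\alpha\leq v^h_{i+1}$, so $c_\alpha$ forces $v^h_i\in\dot U_{i,\alpha,k_i}$. If $b_j$ is new, then $c_\alpha\leq b_{j+1}$, so $c_\alpha$ forces $b_j\neq0$. If both kinds of factor occur, then $\alpha=\rho(u_i)$, so $c_\alpha$ also forces that $\dot U_{i,\alpha,k_i}$ is $n$-linked to $b_j$. In every case $c_\alpha$ forces the new factors to have non-zero meet in the quotient, and hence $c_{\alpha+1}\neq0$. Finally, $c_\delta\leq b\wedge v^1\wedge\dots\wedge v^n$, as required.
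\end{proof}

Together with Lemma~\ref{lem:tame}(4), this shows that finite support products of tame posets are tame.

\section{Constructing the model by amalgamation}\label{sec:model}

Call an algebra \emph{small} if it is tame and has size at most $\lambda$. The completion of a tame poset of size at most $\lambda$ is small, and forcing with a small algebra preserves $\lambda^{\aleph_1}=\lambda$.

Small algebras can be amalgamated. Suppose $A\tle B$ and $A\tle C$ are all small, and let $D$ be the completion of $A*((B/\dot G)^+\times(C/\dot G)^+)$. Then $D$ contains copies of $B$ and $C$ that agree on $A$. By Lemma~\ref{lem:tame}(4) we have $B\tle D$ and $C\tle D$, and $D$ is small.

\begin{dfn}
A \emph{rich chain} is a continuous chain $(B_\alpha)_{\alpha<\lambda^+}$ of small algebras with $B_\alpha\tle B_{\alpha+1}$ for all $\alpha$, whose union $\bb$ has the property below. We write $A\tle\bb$ if $A$ is small and $A\tle B_\alpha$ for some (hence every sufficiently large) $\alpha$.
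\begin{itemize}
\item[(R)] If $A\tle\bb$ and $A\tle C$ with $C$ small, then there is an embedding $j\colon C\to\bb$ that is the identity on $A$ and satisfies $j[C]\tle\bb$.
\end{itemize}
We then call $\bb$ a \emph{rich algebra}. It is complete and ccc.
\end{dfn}

By amalgamation, it suffices to check (R) when $A$ is one of the $B_\alpha$. Up to isomorphism over $B_\alpha$, there are at most $2^\lambda=\lambda^+$ candidates for $C$. So a rich chain can be built by bookkeeping: at each successor step we amalgamate the current algebra with one candidate, and at limits we take the completion of the union, which is small by Lemma~\ref{lem:iteration}.

Fix a rich chain with union $\bb$, and let $G$ be generic for $\bb$. This defines $V[G]$. We put $G_\alpha=G\cap B_\alpha$.

\begin{lem}\label{lem:rich}\leavevmode
\begin{enumerate}
\item Any two rich algebras are isomorphic.
\item If $b\in\bb^+$, then $\bb\res b$ is rich.
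\item If $A\tle\bb$ and $H$ is generic for $A$, then $\bb/H$ is rich in $V[H]$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $(B_\alpha)$ and $(B'_\alpha)$ be rich chains. We go back and forth with isomorphisms $A\to A'$, where $A\tle\bb$ and $A'\tle\bb'$, starting from $\{0,1\}$. By (R), such a map extends to one whose domain is any sufficiently late $B_\alpha$, and also to one whose range is any sufficiently late $B'_\alpha$. Alternate between these steps, with strictly increasing indices. At a limit step below $\lambda^+$, the union of the earlier maps is an isomorphism from $\bigcup_{\alpha<\gamma}B_\alpha$ onto $\bigcup_{\alpha<\gamma'}B'_\alpha$ for some limit ordinals $\gamma,\gamma'$. By continuity it extends to an isomorphism $B_\gamma\to B'_{\gamma'}$. After $\lambda^+$ steps we are done.

(2) Consider the algebras $B_\alpha\res b$ for those $\alpha$ with $b\in B_\alpha$. If $B_\alpha\res b\tle C$, apply (R) to $B_\alpha$ and the Cartesian product of Boolean algebras $C\times(B_\alpha\res\neg b)$, and restrict the resulting embedding to $C$.

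(3) Consider the algebras $B_\alpha/H$ for those $\alpha$ with $A\tle B_\alpha$. They are small and form a continuous chain, whose successive quotients are those of the original chain. Suppose $B_\alpha/H\tle C$ with $C$ small in $V[H]$. Choose a name $\dot C$ for which $A$ forces this. Then $B_\alpha\tle A*\dot C$, and the latter algebra is small. So (R) gives an embedding $j$ of $A*\dot C$ over $B_\alpha$ with $j[A*\dot C]\tle\bb$. The map that $j$ induces on the quotients by $H$ is as required.
\end{proof}

For a formula $\varphi$, let $\varphi^*(a)$ be the statement that some rich algebra forces $\varphi(\check a)$.

\begin{prp}\label{prp:absolute}
Let $A\tle\bb$ and $a\in V[G\cap A]$. Then $V[G]\models\varphi(a)$ if and only if $V[G\cap A]\models\varphi^*(a)$.
\end{prp}
\begin{proof}
By Lemma~\ref{lem:rich}(3), $V[G]$ is an extension of $V[G\cap A]$ by a rich algebra. By parts (1) and (2), applied in $V[G\cap A]$, the Boolean value of $\varphi(\check a)$ is either $0$ in every rich algebra or $1$ in every rich algebra.
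\end{proof}

We use two further consequences of Lemma~\ref{lem:rich}(3) without comment. First, every $\lambda$-sequence of ordinals in $V[G]$ lies in some $V[G_\alpha]$, and we may take that model as our new ground model. Second, if $P$ is a tame poset of size at most $\lambda$ in $V[G_\alpha]$, then by (R) the model $V[G]$ contains a $P$-generic filter over $V[G_\alpha]$. The next lemma applies this to the usual amoeba forcing.

\begin{lem}\label{lem:points}
In $V[G]$, let $E\subset\cant$ satisfy $\hh^s(E)>0$, and let $\alpha<\lambda^+$. Then some $x\in E$ is $s$-random over $V[G_\alpha]$.
\end{lem}
\begin{proof}
Choose a rational $\epsilon>0$ such that $E\not\subset[O]$ for all $O\in\cC(s,\epsilon)$. In $V[G_\alpha]$, let $P$ consist of all $O$ with $\wt_s(O)<\epsilon$, ordered by reverse inclusion. For finite $S\in P$, the set of $O\supset S$ with $\wt_s(O\setminus S)<(\epsilon-\wt_s(S))/n$ is $n$-linked, and these sets cover $P$. So $P$ is tame.

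Let $O^*\in V[G]$ be the union of a $P$-generic filter over $V[G_\alpha]$. Then $\wt_s(O^*)\leq\epsilon$. By genericity, every $O\in V[G_\alpha]$ with $\wt_s(O)<\infty$ satisfies $O^{>k}\subset O^*$ for some $k$. Hence any $x\in E\setminus[O^*]$ works.
\end{proof}

\section{The Proof of Theorem~\ref{thm:rect}}

\subsection{The roadmap towards a proof}
We pick sufficiently random points $x\in E$ and $y\in F$, and a small algebra $Q$ that adds them. By Proposition~\ref{prp:absolute}, every copy $A\tle\bb$ of $Q$ again produces a point of $E$ and a point of $F$. We show that if $N$ contains no large compact rectangle, then two copies of $Q$ can be joined so that the first point of one and the second point of the other form a pair outside $N$. This contradicts $E\times F\subset N$.

The difficulty is to keep the quotient over each copy tame. For this, the points must be random over an intermediate model of the following kind.

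\begin{dfn}
A \emph{base} is a countable family $\cU$ of subsets of $\omega_1$ that contains $\omega_1$ and is closed under finite intersections. A family $\cG$ of finite subsets of $\omega_1$ is \emph{$\cU$-open} if for all $S\in\cG$ and $n<\omega$ there is $U\in\cU$ with $S\subset U$ and $[U]^{\leq n}\subset\cG$.

A ccc extension $V'$ is \emph{prepared over $V$} if for every base $\cU\in V$ there is in $V'$ a countable family $\cY$ of subsets of $\omega_1$ with the following property: whenever $\cG\in V$ is $\cU$-open and $\{\xi\}\in\cG$, some $Y\in\cY$ satisfies $\xi\in Y$ and $[Y]^{<\omega}\subset\cG$.
\end{dfn}

Every $\cU$-open family is closed under subsets, and a finite intersection of $\cU$-open families is $\cU$-open.

\begin{lem}\label{lem:prepared}
There is $\gamma<\lambda^+$ such that $B_\gamma$ forces its extension to be prepared over $V$.
\end{lem}
\begin{proof}
For a base $\cU$, let $P_\cU$ consist of the pairs $(S,\cG)$ where $\cG$ is $\cU$-open and $S\in\cG$. Put $(S',\cG')\leq(S,\cG)$ if $S'\supset S$ and $\cG'\subset\cG$. Fix $n$. For $m<\omega$ and $U\in\cU$, consider the conditions with $S\in[U]^{\leq m}$ and $[U]^{\leq mn}\subset\cG$. Any $n$ of them have the lower bound $(\bigcup_iS_i,\bigcap_i\cG_i)$, and every condition is of this form for some $m$ and $U$. So $P_\cU$ is $\sigma$-$n$-linked.

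Let $P$ be the finite support product of $\omega$ copies of each $P_\cU$. It is tame and has size at most $2^{\aleph_1}\leq\lambda$, so its completion embeds into some $B_\gamma$. The generic filter on a copy of $P_\cU$ gives a set $Y$, the union of its first coordinates. If $(S,\cG)$ is in the filter, then $S\subset Y$ and $[Y]^{<\omega}\subset\cG$. By genericity, each condition $(\{\xi\},\cG)$ lies in the filter on some copy. So these sets $Y$ form the required family.
\end{proof}

The following dichotomy carries the weight of the proof.

\begin{prp}\label{prp:dichotomy}
Let $Q$ be a small algebra, with a subalgebra $Q_0$ that forces its extension to be prepared over $V$. Let $\dot x$ and $\dot y$ be $Q$-names that are forced to be $s'$-random and $t'$-random over $V[\dot G\cap Q_0]$, respectively. Let $0<s<s'$ and $0<t<t'$, and let $N\subset\cant\times\cant$ be $G_\delta$. Then at least one of the following holds.
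\begin{enumerate}[label=(\alph*)]
\item There are compact $K,K'\subset\cant$ such that, in every generic extension, $K\times K'\subset N$, $\hh^s(K)>0$ and $\hh^t(K')>0$.
\item There are a small algebra $M$, elements $q^*,r^*\in Q^+$, and embeddings $e_1\colon Q\res q^*\to M$ and $e_2\colon Q\res r^*\to M$ whose ranges are $\tle M$, with the following property. If $\Gamma$ is generic for $M$, and $H_i$ is the generic filter on $Q$ generated by $e_i^{-1}[\Gamma]$, then $(\dot x[H_1],\dot y[H_2])\notin N$.
\end{enumerate}
\end{prp}

We prove it in Section~\ref{sec:dichotomy}, after deriving the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
By countable stability of dimension, we may assume that $E$ and $F$ lie in unit cubes. Pulling back along the maps of Section~\ref{sec:cantor} and rescaling $s$ and $t$, we may then assume that $E,F\subset\cant$. Write $E=\set{x}{\varphi(x,a)}$ and $F=\set{y}{\psi(y,a)}$. We may assume that $a$ and a code for $N$ lie in $V$.

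Choose $s<s'<\dim_H(E)$ and $t<t'<\dim_H(F)$, and take $\gamma$ from Lemma~\ref{lem:prepared}. By Lemma~\ref{lem:points}, there are $x\in E$ and $y\in F$ that are $s'$-random and $t'$-random over $V[G_\gamma]$. They have $B_\beta$-names $\dot x,\dot y$ for some $\beta\geq\gamma$. By Proposition~\ref{prp:absolute}, some $b\in G_\beta$ forces in $B_\beta$ both randomness statements, as well as $\varphi^*(\dot x,a)$ and $\psi^*(\dot y,a)$. Apply Proposition~\ref{prp:dichotomy} with $Q=B_\beta\res b$ and $Q_0=\set{c\wedge b}{c\in B_\gamma}$.

If (a) holds, we are done. Suppose (b) holds. By (R) we may assume that $M\tle\bb$, so that the range $A_i$ of $e_i$ satisfies $A_i\tle\bb$. Take $\Gamma=G\cap M$. Then $V[G\cap A_1]=V[H_1]$ satisfies $\varphi^*(\dot x[H_1],a)$, and hence $\dot x[H_1]\in E$ by Proposition~\ref{prp:absolute}. In the same way, $\dot y[H_2]\in F$. This pair is not in $N$, a contradiction.
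\end{proof}

\subsection{Proving Proposition~\ref{prp:dichotomy}}\label{sec:dichotomy}

\subsubsection{Large conditions}\label{sec:large}
In this part we assume only that $Q$ is tame, that $\dot x$ is forced to be $s'$-random over $V$, and that $0<s<s'$. We work in $V$.

A set $O\subset\fcant$ \emph{covers} $q\in Q$ if $q\leq\bv{\dot x\in[O]}$. An \emph{$x$-test} is a non-empty compact subset $\cK$ of $\cC(s,w)$, for some $w$. An element $q$ is \emph{$\cK$-large} if no member of $\cK$ covers it. Large elements are non-zero, and anything above a large element is large. By Lemma~\ref{lem:random}(1), the element $1$ is $\cC(s,\epsilon)$-large for some $\epsilon>0$.

\begin{lem}\label{lem:split}
Suppose $q$ is $\cK$-large and $q\leq\bigvee D$, where $D\subset Q$. Then there are $q_1,\ldots,q_l\in D$ and $x$-tests $\cK_1,\ldots,\cK_l$ with union $\cK$ such that $q\wedge q_i$ is $\cK_i$-large for each $i$.
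\end{lem}
\begin{proof}
Each $O\in\cK$ fails to cover $q\wedge q'$ for some $q'\in D$. By Lemma~\ref{lem:random}(2), the members of $\cK$ that cover $q\wedge q'$ form a closed set. So $O$ has a relatively clopen neighbourhood in $\cK$ none of whose members covers $q\wedge q'$. Now use compactness.
\end{proof}

Given a sequence $(u_\xi)_{\xi<\omega_1}$ in $Q^+$ and a finite $S\subset\omega_1$, we write $u_S=\bigwedge_{\xi\in S}u_\xi$.

\begin{lem}\label{lem:open}
For every sequence $(u_\xi)_{\xi<\omega_1}$ in $Q^+$ there is a base $\cU$ such that, for every $q\in Q$ and every $x$-test $\cK$, the family
\[
\cG(q,\cK)=\set{S\in[\omega_1]^{<\omega}}{q\wedge u_S\text{ is }\cK\text{-large}}
\]
is $\cU$-open.
\end{lem}
\begin{proof}
Apply tameness to the set of non-zero $u_S$. For each set in the resulting family, form the set of all $\xi$ such that $u_\xi$ lies above one of its members. Let $\cU$ be the base generated by these sets. Then:
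\begin{itemize}
\item[($*$)] if $0<b\leq u_S$ and $n<\omega$, then some $U\in\cU$ includes $S$ and satisfies $b\wedge u_{S'}\neq0$ for all $S'\in[U]^{\leq n}$.
\end{itemize}
Suppose that openness fails for $S\in\cG(q,\cK)$ and $n$. Let $U_0\supset U_1\supset\cdots$ be members of $\cU$ including $S$, such that every member of $\cU$ including $S$ includes some $U_j$. Choose $S_j\in[U_j]^{\leq n}$ and $O_j\in\cK$ such that $O_j$ covers $q\wedge u_{S_j}$. After passing to a subsequence, there is $O\in\cK$ with $O_j^{\leq j}=O^{\leq j}$ for all $j$.

As $q\wedge u_S$ is $\cK$-large, the element $q\wedge u_S\wedge\bv{\dot x\notin[O]}$ is non-zero. By \eqref{eq:tail} and Lemma~\ref{lem:random}(1), there are $b\neq0$ below it and $j_0<\omega$ such that $b$ forces $\dot x\notin[O_j^{>j}]$ for all $j\geq j_0$. For these $j$ the element $b$ forces $\dot x\notin[O_j]$, and hence $b\wedge u_{S_j}=0$. This contradicts ($*$).
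\end{proof}

\subsubsection{The construction of $M$}
We return to the hypotheses of Proposition~\ref{prp:dichotomy}. We define $y$-tests $\cL$ and $\cL$-large elements as above, with $\dot y$ and $t$ in place of $\dot x$ and $s$. The two preceding lemmas apply to them as well. Write $N=\bigcap_nW_n$ with each $W_n$ open, and let $W$ be one of these open sets.

\begin{dfn}
A pair $(q,r)\in Q\times Q$ is \emph{absorbed} by $W$ if, for every $x$-test $\cK$ and $y$-test $\cL$ such that $q$ is $\cK$-large and $r$ is $\cL$-large, there are clopen sets $C,C'$ such that
\[
C\times C'\subset W,\qquad q\wedge\bv{\dot x\in C}\text{ is }\cK\text{-large},\qquad r\wedge\bv{\dot y\in C'}\text{ is }\cL\text{-large}.
\]
The pair is \emph{null} for $W$ if every $(q',r')$ with $q'\leq q$ and $r'\leq r$ is absorbed by $W$.
\end{dfn}

\begin{lem}\label{lem:fusion}
If $(1,1)$ is null for every $W_n$, then alternative (a) holds.
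\end{lem}
\begin{proof}
Choose $\epsilon>0$ such that $1$ is large both for the $x$-test $\cK=\cC(s,\epsilon)$ and for the $y$-test $\cL=\cC(t,\epsilon)$. Every pair is absorbed by every $W_n$. So we can recursively choose clopen rectangles $C_n\times C'_n\subset W_n$ such that $\bv{\dot x\in C_0\cap\dots\cap C_n}$ is $\cK$-large and $\bv{\dot y\in C'_0\cap\dots\cap C'_n}$ is $\cL$-large. Put $K=\bigcap_nC_n$ and $K'=\bigcap_nC'_n$, so that $K\times K'\subset N$.

Suppose that, in some extension, $K\subset[O]$ with $\wt_s(O)\leq\epsilon$. By compactness, $C_0\cap\dots\cap C_n\subset[O']$ for some $n$ and some finite $O'\subset O$. Then $O'\in\cK$ covers a $\cK$-large element, which is impossible. The same argument applies to $K'$.
\end{proof}

From now on we fix $W=W_n$ for which $(1,1)$ is not null, and work towards alternative (b).

\begin{lem}\label{lem:defect}
For every $r\in Q$ there is $d(r)\in Q$ such that $(q,r)$ is null if and only if $q\leq d(r)$.
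\end{lem}
\begin{proof}
Let $d(r)$ be the join of all $q$ for which $(q,r)$ is null. We must show that $(q,r')$ is absorbed whenever $q\leq d(r)$ and $r'\leq r$. Let $q$ be $\cK$-large and let $r'$ be $\cL$-large. By Lemma~\ref{lem:split}, we can write $\cK=\cK_1\cup\dots\cup\cK_l$ and find $q_1,\ldots,q_l$ such that $(q_i,r)$ is null and $q\wedge q_i$ is $\cK_i$-large.

Put $r_0=r'$. For $i=1,\ldots,l$ in turn, use that $(q\wedge q_i,r_{i-1})$ is absorbed. We obtain a clopen rectangle $C_i\times C'_i\subset W$ such that $q\wedge q_i\wedge\bv{\dot x\in C_i}$ is $\cK_i$-large and $r_i=r_{i-1}\wedge\bv{\dot y\in C'_i}$ is $\cL$-large. Then $C=\bigcup_iC_i$ and $C'=\bigcap_iC'_i$ are as required.
\end{proof}

If $r'\leq r$, then $d(r')\geq d(r)$. Let $P$ be the poset of pairs that are not null, ordered coordinatewise, and let $M$ be its completion. Put $q^*=\neg d(1)$, which is non-zero. For a generic filter $H$ on $Q$ with $q^*\in H$, let
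\[
R_H=\set{r\in Q}{d(r)\notin H},
\]
ordered as in $Q$. The pairs $(q,r)$ with $0<q\leq\neg d(r)$ are dense in $P$. They also form a dense subset of the two-step iteration of $Q\res q^*$ followed by $R_{\dot H}$. Hence $e_1(q)=(q,1)$ defines an embedding of $Q\res q^*$ into $M$, and the quotient of $M$ by the image of $H$ is the completion of $R_H$. Exchanging the roles of the coordinates gives $r^*$ and $e_2$.

We claim that $M$ forces $(\dot x[H_1],\dot y[H_2])\notin W$. Otherwise, as $W$ is open, there would be $(q,r)\in P$ and a clopen rectangle $C\times C'\subset W$ with $q\leq\bv{\dot x\in C}$ and $r\leq\bv{\dot y\in C'}$. But this one rectangle shows that $(q,r)$ is null.

\subsubsection{The verification}
It remains to show that $R_H$ is tame. By symmetry, both ranges are then $\tle M$, and $M$ is small by Lemma~\ref{lem:iteration}.

Fix $s_1$ with $s<s_1<s'$. For $q\in Q$, let $c(q)$ be the infimum of $\wt_{s_1}(O)$ over all $O\in V$ with $q\leq\bv{\dot x\in[O]}$. In the rest of this section, covering always refers to $\dot x$. The next lemma says that, locally, strengthening the second coordinate excludes only a small part of the first, as long as the second stays large.

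\begin{lem}\label{lem:cost}
Let $r\in Q$ and $0<q_0\leq\neg d(r)$. Then there are a non-zero $q\leq q_0$ and a $y$-test $\cL$ with the following property. For every $\epsilon>0$ there is an $\cL$-large $r'\leq r$ such that
\[
c(q\wedge d(r''))<\epsilon\quad\text{for every $\cL$-large }r''\leq r'.
\]
\end{lem}
\begin{proof}
The pair $(q_0,r)$ is not null, so there is a pair $(q_1,r_1)$ below it that is not absorbed. Let the tests $\cK\subset\cC(s,w)$ and $\cL$ witness this. Suppose that no non-zero $q\leq q_1$ has the stated property for this $\cL$.

For $O\in\cK$, the element $q_O=q_1\wedge\bv{\dot x\notin[O]}$ is non-zero. So there is $\epsilon_O>0$ such that every $\cL$-large $r'\leq r$ lies above an $\cL$-large $r''$ with $c(q_O\wedge d(r''))\geq\epsilon_O$. Choose $k_O$ with $w2^{-(s_1-s)k_O}<\epsilon_O$. By compactness there is a finite $\cK_0\subset\cK$ such that every member of $\cK$ agrees with some $O\in\cK_0$ on all strings of length at most $k_O$. Starting from $r_1$, descend once for each member of $\cK_0$. Since $d$ reverses the order, we reach an $\cL$-large $r_2\leq r_1$ with
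\begin{equation}\label{eq:cost}
c(q_O\wedge d(r_2))\geq\epsilon_O\quad\text{for all }O\in\cK_0.
\end{equation}

We claim that $q_2=q_1\wedge d(r_2)$ is $\cK$-large. Suppose $O'\in\cK$ covers $q_2$, and let $O\in\cK_0$ agree with $O'$ up to length $k_O$. As $q_O$ forces $\dot x\notin[O]$, the set $(O')^{>k_O}$ covers $q_O\wedge d(r_2)$. By \eqref{eq:tail}, this contradicts \eqref{eq:cost}.

Now $(q_2,r_2)$ is null, and hence absorbed. The rectangle that this provides for $\cK$ and $\cL$ also works for $(q_1,r_1)$, contrary to the choice of these tests.
\end{proof}

\begin{lem}\label{lem:quotient}
If $H$ is generic for $Q$ and $q^*\in H$, then $R_H$ is tame in $V[H]$.
\end{lem}
\begin{proof}
Put $V'=V[H\cap Q_0]$ and $x=\dot x[H]$. Let $X\subset R_H$ have size at most $\aleph_1$. As $Q$ is ccc, there is a sequence $(u_\xi)_{\xi<\omega_1}\in V$ in $Q^+$ whose range includes $X$. Let $\cU\in V$ be the base given by Lemma~\ref{lem:open} for $\dot y$. Since $V'$ is prepared, it contains a corresponding countable family $\cY$. We show that the sets $X\cap\set{u_\eta}{\eta\in Y}$, for $Y\in\cY$, witness tameness.

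Let $r\in R_H$ with $r\leq u_\xi$. Since $\neg d(r)\in H$, genericity gives $q\in H$ and $\cL\in V$ as in Lemma~\ref{lem:cost}. In $V$, let $r_j\leq r$ be the $\cL$-large element provided for $\epsilon=2^{-j}$. Still in $V$, choose for each $j<\omega$ and $S\in\cG(r_j,\cL)$ a set
\[
O_{j,S}\in\cC(s_1,2^{-j})\quad\text{that covers}\quad q\wedge d(r_j\wedge u_S).
\]

Now work in $V'$. The family $\cG(r_j,\cL)$ is $\cU$-open, and it contains $\{\xi\}$ because $r_j\leq u_\xi$. So we can choose $Y_j\in\cY$ with $\xi\in Y_j$ and $[Y_j]^{<\omega}\subset\cG(r_j,\cL)$. For finite $S\subset Y_j$, put
\[
\mathcal{S}_{j,S}=\set{O_{j,S'}}{S\subset S'\in[Y_j]^{<\omega}}.
\]
For fixed $j$, these sets have the finite intersection property. By compactness, choose $O_j\in\cC(s_1,2^{-j})$ in the closure of all of them. The sequence $(O_j)$ lies in $V'$, and $x$ is $s'$-random over $V'$. By Lemma~\ref{lem:random}(1), we can fix $j$ with $x\notin[O_j]$.

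We claim that $r_j\wedge u_S\in R_H$ for every finite $S\subset Y_j$. If not, then $d(r_j\wedge u_S)\in H$. Hence $q\wedge d(r_j\wedge u_{S'})\in H$ for every finite $S'\supset S$, and so $x\in[O]$ for all $O\in\mathcal{S}_{j,S}$. As $s_1<s'$, Lemma~\ref{lem:random}(2) gives $x\in[O_j]$, a contradiction.

Thus $r$ and any finitely many $u_\eta$ with $\eta\in Y_j$ have a common lower bound in $R_H$. Since $\xi\in Y_j$, this is as required.
\end{proof}

This establishes alternative (b), and completes the proofs of Proposition~\ref{prp:dichotomy} and Theorem~\ref{thm:rect}.

\section{The Proof of Theorem~\ref{thm:main}}

Let $\Theta\subset\rr^p$ be a $G_\delta$ set, and let $f\colon\Theta\times\rr^n\to\rr^l$ be continuous. Write $f_\theta(x)=f(\theta,x)$. For $r>0$ and $E\subset\rr^n$, put
\[
\Exc_r(E)=\set{\theta\in\Theta}{\hh^r(f_\theta(E))=0}.
\]
We attach to each exceptional $\theta$ a witness for its exceptionality, coded in a set too thin to affect dimension. Sparse coding of this kind is also used in \cite{richter,gt}.

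\begin{prp}\label{prp:transfer}
In $V[G]$, let $E\subset\rr^n$ be definable. If $0<s<\dim_H(E)$ and $0<u<\dim_H(\Exc_r(E))$, then there is a compact $K\subset\rr^n$ with $\dim_H(K)\geq s$ and $\dim_H(\Exc_r(K))\geq u$.
\end{prp}
\begin{proof}
For each $k$, let $(\mathcal{B}_{k,i})_{i<\omega}$ list the finite families of rational open balls in $\rr^l$ with $\sum_{B}\diam(B)^r<2^{-k}$. For $z\in\omega^\omega$, let $S_z$ be the set of points that lie in $\bigcup\mathcal{B}_{k,z(k)}$ for infinitely many $k$. The relation $v\in S_z$ is $G_\delta$, and each $S_z$ is $\hh^r$-null. Conversely, an $\hh^r$-null set is covered infinitely often by a sequence of rational balls with $\sum\diam(B)^r<\infty$. Cutting a tail of this sequence into finite blocks shows that the set lies in some $S_z$.

Fix a Cantor set $T\subset\rr$ of upper box dimension $0$, and identify $\omega^\omega$ with a $G_\delta$ subset of $T$. Put
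\begin{align*}
F&=\set{(\theta,z)\in\Theta\times\omega^\omega}{f_\theta(E)\subset S_z},\\
N&=\set{(x,\theta,z)\in\rr^n\times\Theta\times\omega^\omega}{f_\theta(x)\in S_z}.
\end{align*}
Then $F$ is definable, $N$ is $G_\delta$ in $\rr^n\times\rr^{p+1}$, and $E\times F\subset N$. As $F$ projects onto $\Exc_r(E)$, we have $\dim_H(F)>u$. Theorem~\ref{thm:rect} gives a compact rectangle $K\times K'\subset N$ with $\dim_H(K)\geq s$ and $\dim_H(K')\geq u$.

For $(\theta,z)\in K'$ we have $f_\theta(K)\subset S_z$. So $K'\subset\Exc_r(K)\times T$. A factor of upper box dimension $0$ does not raise Hausdorff dimension, and hence $\dim_H(\Exc_r(K))\geq u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Identify $\Theta=G(n,m)$ with a compact set of projection matrices, and let $f_\theta=\proj_\theta$. Let $E$ be definable. If $\dim_H(E)=0$ there is nothing to prove, so let $0<t\leq\min\{\dim_H(E),m\}$.

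Take $0<r<t'<t$ and $t'<s<\dim_H(E)$. If $K$ is compact with $\dim_H(K)\geq s$, then $\Exc_r(K)\subset\set{\theta}{\dim_H(\proj_\theta(K))<t'}$. By Theorem~\ref{thm:exc}, this set has dimension at most $g-(m-t)$, and at most $\max\{2t-s,0\}$ if $n=2$. By Proposition~\ref{prp:transfer}, the same bounds hold for $\Exc_r(E)$. Let $s$ tend to $\dim_H(E)$, and take the union over rational $r<t$. This gives items (1) and (3) of Theorem~\ref{thm:exc} for $E$.

For item (2), let $m<s<\dim_H(E)$. Every compact $K$ with $\dim_H(K)\geq s$ satisfies $\dim_H(\Exc_m(K))\leq g-(s-m)$. By Proposition~\ref{prp:transfer} so does $E$, and we again let $s$ tend to $\dim_H(E)$.

Finally, subsets of $G(n,m)$ of dimension less than $g$ are null, and projections do not raise dimension. So the conclusions of Theorem~\ref{thm:mpt} follow from item (2), and from item (1) for rational $t<\min\{\dim_H(E),m\}$.
\end{proof}

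\begin{proof}[Proof of Corollary~\ref{cor:con}]
Start from $L$ with $\lambda=\aleph_2$. As $\bb$ is ccc, $L[G]$ is a model of (1).

For (2), take the class of sets in $L[G]$ that are hereditarily definable from $\lambda$-sequences of ordinals. As in \cite{solovay}, this is a model of $\ZF$. It is closed under $\lambda$-sequences, and so it satisfies $\DC_\lambda$. It contains all reals, and hence computes outer measures and dimensions as $L[G]$ does. Each of its subsets of $\rr^n$ is definable in $L[G]$, so Theorem~\ref{thm:main} applies to all of them. Since $\omega_1=\omega_1^L$, it contains a non-measurable $\Sigma^1_3$ set by Shelah's theorem \cite{shelah}.
\end{proof}

\section{The Proof of Theorem~\ref{thm:cap}}

\subsection{Finding compact subsets}
By Section~\ref{sec:cantor} it suffices to consider a $\Sigma^1_3$ set $E\subset\cant$, and we may assume that its parameter lies in $V$. Let $0<s<s'<\dim_H(E)$. By Lemma~\ref{lem:points}, some $x\in E$ is $s'$-random over $V$. By Shoenfield absoluteness, $x\in E$ holds in any $V[G_\beta]$ that contains $x$ and a witness for the outermost quantifier. So there are a small algebra $Q$ and a name $\dot x$ that $Q$ forces to be in $E$ and to be $s'$-random over $V$.

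We use the notions of Section~\ref{sec:large}. Choose $\cK=\cC(s,\epsilon)$ such that $1$ is $\cK$-large, and let $P$ be the set of $\cK$-large elements, ordered as in $Q$. This poset is tame. Indeed, given $(u_\xi)_{\xi<\omega_1}$ in $P$, take the base $\cU$ from Lemma~\ref{lem:open}. If $q\in P$ and $q\leq u_\xi$, then $\{\xi\}\in\cG(q,\cK)$. So for each $n$ there is $U\in\cU$ containing $\xi$ such that $\set{u_\eta}{\eta\in U}$ is $n$-linked to $q$ in $P$.

Let $\Gamma\in V[G]$ be $P$-generic over $V$. In $V[G]$, let $K$ be the intersection of all clopen $C$ with $\bv{\dot x\in C}\in\Gamma$. These clopen sets are closed under finite intersections, so $\hh^s(K)>0$ as in the proof of Lemma~\ref{lem:fusion}.

We claim that $K\subset E$. Let $x'\in K$. For each $k$, the element $\bv{\dot x\text{ extends }x'\res k}$ meets every member of $\Gamma$, since otherwise $K$ would avoid that cylinder. So there is in $V[G]$ an ultrafilter $H$ on $Q$ that contains these elements and includes $\Gamma$. Let $D\in V$ be a maximal antichain of $Q$. By Lemma~\ref{lem:split}, the elements below a finite join of members of $D$ are dense in $P$. Hence $H$ contains such a finite join, and so it meets $D$. Thus $H$ is $Q$-generic over $V$, and $\dot x[H]=x'$. It follows that $x'\in E$ holds in $V[H]$, and by Shoenfield absoluteness it holds in $V[G]$. This proves the first half of the theorem.

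\subsection{A large set without perfect subsets}
Now let the ground model be $L$, and put $X=\cant\cap L$. Our example is modelled on J.\ Raisonnier's filter \cite{raisonnier}. Let $(\sigma_j)_{j<\omega}$ be a computable list of $\fcant$ without repetitions. For distinct $u,v\in\cant$, let $\Delta(u,v)$ be the first position at which they differ.

For $z\in\cant$, call $Y\subset\cant$ \emph{$z$-free} if there are no distinct $u,v\in Y$ such that $\sigma_{\Delta(u,v)}$ is an initial segment of $z$. A $z$-free set is nowhere dense, and its closure is $z$-free. In $L[G]$, put
\[
Z=\set{z\in\cant}{X\text{ is not covered by countably many closed $z$-free sets}}.
\]
As $X$ is $\Sigma^1_2$, the set $Z$ is $\Pi^1_3$.

\begin{lem}\label{lem:sum}
Every $x\in\cant$ is the bitwise sum modulo $2$ of two members of $Z$.
\end{lem}
\begin{proof}
We first observe that a countable cover of $X$ by $z$-free sets cannot appear for the first time in a tame extension of a model containing $z$. Suppose a condition forces $(\dot Y_i)$ to be such a cover. For each $u\in X$, choose $i(u)$ and a stronger condition $p_u$ that forces $u\in\dot Y_{i(u)}$. By Lemma~\ref{lem:tame}(2), the set $X$ splits into countably many pieces on which $i(u)$ is constant and the $p_u$ are pairwise compatible. Each piece is $z$-free.

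Let $x\in L[G_\beta]$. By (R), there is a Cohen real $z$ over $L[G_\beta]$ such that $L[G_\delta]$ is a tame extension of $L[G_\beta][z]$ for all large $\delta$. In turn, $L[G_\beta][z]=L[z][G_\beta]$ is a tame extension of $L[z]$. Cohen forcing keeps the ground model reals non-meagre \cite{bj}, so $L[z]$ has no countable cover of $X$ by $z$-free sets. By our observation no $L[G_\delta]$ has one, and hence $z\in Z$. The sum $z+x$ is also Cohen over $L[G_\beta]$ and generates the same extension, so $z+x\in Z$ as well.
\end{proof}

\begin{lem}\label{lem:noPerfect}
The set $Z$ has no perfect subset.
\end{lem}
\begin{proof}
Let $T\in L[G_\beta]$ be a perfect tree. Let $P$ consist of the pairs $(\tau,f)$, where $\tau\in T$ and $f$ is a finite partial function from $X$ to $\omega$, such that $\sigma_{\Delta(u,v)}$ is incomparable with $\tau$ whenever $u\neq v$ and $f(u)=f(v)$. Order $P$ by extension in both coordinates. A generic filter gives a branch $z$ of $T$ and a function $X\to\omega$ with $z$-free fibres, so that $z\notin Z$. It therefore suffices to show that $P$ is $\sigma$-$n$-linked for every $n$.

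Let $(\tau,f)$ be a condition whose function has a domain of size $m$. Choose $k$ such that $\tau$ has more than $(mn)^2$ extensions of length $k$ in $T$. Choose $l$ such that $|\sigma_j|\geq k$ for all $j\geq l$, and such that the strings $u\res l$, for $u$ in the domain of $f$, are distinct. Record $\tau$, $k$, $l$ and the set of pairs $(u\res l,f(u))$. There are countably many possible records.

Given $n$ conditions with the same record, the union $f'$ of their second coordinates is a function. Let $u\neq v$ with $f'(u)=f'(v)$. If $u\res l\neq v\res l$, then $\sigma_{\Delta(u,v)}$ is already incomparable with $\tau$. Otherwise $|\sigma_{\Delta(u,v)}|\geq k$, so this string is comparable with only one string of length $k$. Hence some extension $\tau'\in T$ of $\tau$ of length $k$ makes $(\tau',f')$ a common lower bound.
\end{proof}

Let $E_0\subset\cant$ be the set of interleavings of two members of $Z$, and put
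\[
E=\iota_2(E_0)=\iota_1(Z)\times\iota_1(Z).
\]
This set is $\Pi^1_3$. The map that adds the two interleaved sequences sends cylinders of length $2k$ into cylinders of length $k$, and by Lemma~\ref{lem:sum} it maps $E_0$ onto $\cant$. So $\dim_H(E_0)\geq1/2$, and $\dim_H(E)\geq1$.

An uncountable compact subset of $E$ would project onto an uncountable compact subset of $\iota_1(Z)$ in one of the coordinates. That set would contain a perfect set free of dyadic rationals, whose preimage contradicts Lemma~\ref{lem:noPerfect}. This completes the proof of Theorem~\ref{thm:cap}.

\end{document}
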